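\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introthm}{Theorem \ref*{thmmain}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{relatedwork}{Related work}

\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sS}{\mathbf{S}}
\newcommand{\QCat}{\mathrm{QCat}}
\newcommand{\Equiv}{\mathrm{Equiv}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\fib}{\twoheadrightarrow}
\newcommand{\bs}{\backslash}

\title{Univalence and completeness in the homotopy category}
\author{Claude}
\date{Autonomous unpublished manuscript}

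\begin{document}
\maketitle

\begin{abstract}
Univalence of a Segal object is a condition on its type of internal equivalences. Completeness is a condition on the strict weighted limits of its Reedy fibrant replacement. Stenzel proved that the two agree in logical model categories whose fibrant objects are cofibrant. We give a short proof of this theorem by showing that both conditions make the same statement about the homotopy category: every invertible edge is degenerate. The argument rests on homotopy lifting and the unit laws, and it works in every model category.
\end{abstract}

\section{Introduction}

Rezk \cite{rezk} calls a Segal space complete if its degeneracy map identifies the space of objects with the space of invertible arrows. For the discrete nerve of a category, this says that all isomorphisms are identities. Such categories are called \emph{gaunt} \cite{bsp}.

For a Segal object $X$ in a model category $\M$, Rezk's condition has an internal and an external form. The internal one is \emph{univalence}: the type $\Equiv(X)$ of arrows with a left and a right inverse up to homotopy is a path-object for $X_0$. It does not require $X$ to be Reedy fibrant. The external one is \emph{completeness}, and concerns a Reedy fibrant Segal object $Y$. It asks that the simplicial sets $Y/A=\M(A,Y_\bullet)$ define a right Quillen functor from $\M^{op}$ to Joyal's model category $(\sS,\QCat)$. The left adjoint of this functor sends a simplicial set $S$ to the weighted limit $S\bs Y$.

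Stenzel \cite[Theorem 4.6]{stenzel} showed that $X$ is univalent if and only if its Reedy fibrant replacement is complete, provided that $\M$ is a logical model category whose fibrant objects are cofibrant. We reprove this by returning to gauntness. Call an edge $f$ of any simplicial set \emph{invertible} if there are $2$-simplices $\sigma$ and $\tau$ such that $d_2\sigma=f=d_0\tau$ and both $d_1\sigma$ and $d_1\tau$ are degenerate. Write $[A,X]$ for the simplicial set whose $n$-simplices are the morphisms $A\to X_n$ in the homotopy category of $\M$, and $J$ for the nerve of the groupoid freely generated by an arrow $0\to 1$.

\begin{introthm}
Let $X$ be a Segal object in a model category $\M$, and let $X\to\R X$ be any Reedy fibrant replacement. The following are equivalent.
\begin{enumerate}
\item $X$ is univalent.
\item $\R X$ is complete, that is, $\R X/-\colon\M^{op}\to(\sS,\QCat)$ is a right Quillen functor.
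\item The map $\{1\}\bs\R X\colon J\bs\R X\to(\R X)_0$ is an acyclic fibration.
\item For every object $A$, every invertible edge of $[A,X]$ is degenerate.
\end{enumerate}
In particular, univalence and completeness agree for Reedy fibrant Segal objects.
\end{introthm}

Conditions 2 and 3 are the two formulations of completeness used in \cite{stenzel}. The proof given there constructs an equivalence $\Equiv(X)\simeq K\bs\R X$, where $K$ is the simplicial set generated by an edge with a left and a right inverse. This takes a specially built Reedy fibrant replacement (Lemma 4.2 there), two homotopy-invariance statements derived from right properness (Lemma 4.4), and their assembly into a compatible comparison (Proposition 4.5). One must also exchange $K$ for $J$, by knowing that $\Delta^0\to K$ detects fibrations among the inner fibrations of quasi-categories (Lemma 3.5).

All four steps are absent here. Condition 4 cannot distinguish $X$ from $\R X$, so their objects of equivalences never have to be compared. It speaks only of the \emph{existence} of inverses, so no witness of invertibility has to be carried from one side to the other. What remains is to see that so weak a condition implies univalence. This holds because an identity has a contractible object of inverses, by the unit laws.

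Section~\ref{secuniv} proves that Condition 4 characterizes univalence, Section~\ref{seccompl} proves that it characterizes completeness, and Section~\ref{seccomp} draws the conclusion. Beyond basic model category theory we quote three standard facts, stated in Section~\ref{seccompl}. The original proof uses all three as well.

\begin{relatedwork}
The definitions of univalence and completeness are those of \cite{stenzel}, whose Remark 4.8 already extends the comparison to right proper model categories. No result of that paper is assumed here. The formal adjunction arguments in Section~\ref{seccompl}, in particular Lemma~\ref{lemmid}, go back to Joyal and Tierney \cite{jt} and appear in \cite[Proposition 3.2]{stenzel}; we repeat them to be self-contained.

For Segal spaces, the comparison of $J\bs Y$ with the space of equivalences is \cite[Theorem 6.2]{rezk}, which is proved by filtering $J$ and which we do not use. Complete Segal objects in model categories are studied further in \cite{rv,stenzel2}, and their $(\infty,1)$-categorical relation to univalence in \cite{rasekh}.

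The retract argument in Proposition~\ref{propgaunt} adapts an observation from type theory, usually attributed to Escard\'o and Licata: a universe is univalent as soon as every equivalence is transport along some path. A written proof is given by Orton and Pitts \cite[Section 3]{op}. The construction in Lemma~\ref{lemequiv} is Brown's mapping path factorization \cite{brown}, and Lemmas~\ref{lemequiv} and~\ref{lemunit} have relatives in the synthetic theory of Segal types \cite[Section 5]{rs}. Our contribution is to route the comparison through Condition 4.
\end{relatedwork}

\section{Univalence of Segal objects}\label{secuniv}

In this section we recall univalence and show that it can be tested in the homotopy category. Throughout, $\M$ is an arbitrary model category. Finite limits in $\M$ are described by their generalized elements.

\paragraph{The homotopy theory.}
We write $[A,B]$ for the hom-sets of $\mathrm{Ho}(\M)$ and $[f]$ for the class of a map $f$. This class is an isomorphism exactly when $f$ is a weak equivalence. If $A$ is cofibrant and $B$ is fibrant, then $[A,B]$ is the set of left homotopy classes of maps $A\to B$ \cite[Theorem 1.2.10]{hovey}. Our main tool is the usual homotopy lifting property.

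\begin{lemma}\label{lemlift}
Let $p\colon E\fib B$ be a fibration with $B$ fibrant, and let $A$ be cofibrant. If $e\colon A\to E$ and $b\colon A\to B$ satisfy $[pe]=[b]$, then $e$ is homotopic to a map $e'$ with $pe'=b$.
\end{lemma}
\begin{proof}
Choose a left homotopy from $pe$ to $b$. The inclusion of the first end of its cylinder is an acyclic cofibration, so the homotopy lifts to one that starts at $e$. Let $e'$ be its other end.
\end{proof}

\paragraph{Segal objects and their equivalences.}
A simplicial object $X$ in $\M$ is a \emph{Segal object} if all $X_n$ are fibrant, the maps
\[(d_1,d_0)\colon X_1\to X_0^2\qquad\text{and}\qquad\xi_2=(d_2,d_0)\colon X_2\to X_1\times_{X_0}X_1\]
are fibrations, and the Segal maps $\xi_n\colon X_n\to X_1\times_{X_0}\dots\times_{X_0}X_1$ are weak equivalences for $n\geq 2$. Regard the two fibrations as type families $X_1(x,y)$ and $X_2(f,g)$, and for $f:X_1(x,y)$ put
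\begin{align*}
\mathrm{Linv}(f)&:\equiv\sum_{g:X_1(y,x)}\ \sum_{\sigma:X_2(f,g)}d_1\sigma=_{X_1(x,x)}s_0x,\\
\mathrm{Rinv}(f)&:\equiv\sum_{h:X_1(y,x)}\ \sum_{\sigma:X_2(h,f)}d_1\sigma=_{X_1(y,y)}s_0y.
\end{align*}
These formulas define two fibrations over $X_1$ in any model category. Substitution is pullback, $\sum$ is composition of fibrations, and the identity type is a path-object
\[X_1\xrightarrow{\ \refl\ }P\xrightarrow{\ (e_0,e_1)\ }X_1\times_{X_0^2}X_1,\]
that is, any chosen factorization of the diagonal into a weak equivalence and a fibration.

Let $\Equiv(X)$ be the fiber product of $\mathrm{Linv}$ and $\mathrm{Rinv}$ over $X_1$. The map $\deg\colon X_0\to\Equiv(X)$ sends $x$ to the edge $s_0x$ with both witnesses equal to $(s_0x,s_0s_0x,\refl)$. Path induction extends it along the acyclic cofibration $X_0\to PX_0$ into a path-object of $X_0$, giving a map $\mathrm{idtoequiv}\colon PX_0\to\Equiv(X)$ over $X_0^2$.

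\begin{definition}
The Segal object $X$ is \emph{univalent} if $\mathrm{idtoequiv}$ is a weak equivalence. By 2-out-of-3, this holds if and only if $\deg$ is a weak equivalence.
\end{definition}

In the setting of \cite{stenzel} fibrant objects are cofibrant. Whitehead's theorem in $\M$ and in $\M/X_0^2$ then identifies the weak equivalences above with the homotopy-equivalences over the relevant context, which is what equivalence means there. So we recover \cite[Definitions 2.4 and 2.11]{stenzel}.

\paragraph{Objects of triangles.}
The matching object $M_2X$ consists of the triples of edges $x\to y$, $y\to z$ and $x\to z$, which we denote by $d_2$, $d_0$ and $d_1$ respectively. The following notion lets us treat $X$ and its Reedy fibrant replacement with one argument.

\begin{definition}
An \emph{object of triangles} for a Segal object $X$ is a factorization $X_2\xrightarrow{w}T\fib M_2X$ of the matching map into a weak equivalence and a fibration.
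\end{definition}

Forgetting one edge of $M_2X$ is a pullback of $X_1\fib X_0^2$, and forgetting a second one is a pullback of a face map $X_1\fib X_0$. Hence the maps $d_i\colon T\to X_1$ are fibrations, and so are the maps $(d_i,d_j)\colon T\to X_1\times_{X_0}X_1$ for $i\neq j$, where the fiber product is formed over the vertex common to the two edges.

Let $T^i\subseteq T$ consist of the triangles whose edge $d_i$ is degenerate; it is the pullback of $s_0\colon X_0\to X_1$ along $d_i$. A degenerate edge $d_i$ is determined by the vertex it shares with $d_j$. Therefore
\begin{equation}\label{eqfib}
d_j\colon T^i\to X_1\text{ is a pullback of }(d_i,d_j)\text{, and so a fibration, for all }j\neq i.
\end{equation}
Define
\[E(T)=\{(t,t')\in T^1\times T^1\mid d_2t=d_0t'\}\]
together with the maps
\[u\colon E(T)\to X_1,\quad(t,t')\mapsto d_2t,\qquad\quad\deg\colon X_0\to E(T),\quad x\mapsto(ws_0s_0x,ws_0s_0x).\]
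Then $u$ is a fibration by (\ref{eqfib}), and $u\circ\deg=s_0$.

\begin{lemma}\label{lemequiv}
Every Segal object $X$ has an object of triangles $T$ with an isomorphism $E(T)\cong\Equiv(X)$ that identifies the two maps $\deg$.
\end{lemma}
\begin{proof}
Let $T=\{(\sigma,p)\in X_2\times P\mid d_1\sigma=e_0p\}$. Its projection to $X_2$ is a pullback of the acyclic fibration $e_0$, so the section $w\sigma=(\sigma,\refl(d_1\sigma))$ is a weak equivalence. The map $(\sigma,p)\mapsto(\xi_2\sigma,e_1p)$ is a fibration, since it is the composite
\[T\longrightarrow X_2\times_{X_0^2}X_1\longrightarrow(X_1\times_{X_0}X_1)\times_{X_0^2}X_1=M_2X\]
of a pullback of $(e_0,e_1)$ and a pullback of $\xi_2$. So $T$ is an object of triangles.

An element of $T^1$ is a $2$-simplex $\sigma$ with a path from $d_1\sigma$ to a degenerate edge. Paths in $P$ keep the source and target of an edge fixed. So the first and last vertex of $\sigma$ coincide, and the path ends at the degenerate edge on that vertex. Thus $d_2\colon T^1\fib X_1$ is $\mathrm{Linv}$, with $g=d_0\sigma$, and $d_0\colon T^1\fib X_1$ is $\mathrm{Rinv}$, with $h=d_2\sigma$. In both cases $ws_0s_0x$ corresponds to $(s_0x,s_0s_0x,\refl)$.
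\end{proof}

\paragraph{Gauntness.}
For the rest of this section, $T$ is any object of triangles for a Segal object $X$. We need two properties of the fibration $u$: its image, and its restriction to the degenerate edges.

\begin{lemma}\label{lemimage}
Let $A$ be cofibrant. A map $f\colon A\to X_1$ lifts along $u$ if and only if $[f]$ is an invertible edge of $[A,X]$.
\end{lemma}
\begin{proof}
If $(t,t')$ is a lift, then $[w]^{-1}[t]$ and $[w]^{-1}[t']$ show that $[f]$ is invertible. Conversely, suppose $\sigma\colon A\to X_2$ and $x\colon A\to X_0$ satisfy $[d_2\sigma]=[f]$ and $[d_1\sigma]=[s_0x]$. Lemma~\ref{lemlift} for $d_1\colon T\fib X_1$ deforms $w\sigma$ to a map $t\colon A\to T^1$, and still $[d_2t]=[f]$. Lemma~\ref{lemlift} for $d_2\colon T^1\fib X_1$ then lets us arrange that $d_2t=f$. In the same way, the other witness of invertibility yields $t'\colon A\to T^1$ with $d_0t'=f$.
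\end{proof}

\begin{lemma}\label{lemunit}
The pullback $s_0^*E(T)\to X_0$ of $u$ along $s_0\colon X_0\to X_1$ is an acyclic fibration.
\end{lemma}
\begin{proof}
This pullback is $(T^1\cap T^2)\times_{X_0}(T^1\cap T^0)$, so it suffices to treat the two factors. The fibration $(d_2,d_0)\colon T\fib X_1\times_{X_0}X_1$ is acyclic, because its composite with $w$ is $\xi_2$. By (\ref{eqfib}), $d_0\colon T^2\fib X_1$ is acyclic too. The map $ws_0\colon X_1\to T^2$ is a section of both $d_0$ and $d_1$, so $d_1\colon T^2\fib X_1$ is acyclic by 2-out-of-3. Its pullback along $s_0$ is $T^1\cap T^2\to X_0$. For the second factor, use the common section $ws_1$ of $d_2,d_1\colon T^0\fib X_1$ in the same way.
\end{proof}

\begin{definition}
A simplicial object $X$ in $\M$ is \emph{homotopy-gaunt} if, for every object $A$, every invertible edge of $[A,X]$ is degenerate.
\end{definition}

It is enough to test cofibrant $A$, as every object is isomorphic in $\mathrm{Ho}(\M)$ to a cofibrant one.

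\begin{proposition}\label{propgaunt}
The map $\deg\colon X_0\to E(T)$ is a weak equivalence if and only if $X$ is homotopy-gaunt. In particular, $X$ is univalent if and only if it is homotopy-gaunt.
\end{proposition}
\begin{proof}
If $\deg$ is a weak equivalence, then $[u]=[s_0][\deg]^{-1}$. By Lemma~\ref{lemimage} every invertible edge factors through $[u]$, and so it is degenerate.

Conversely, let $X$ be homotopy-gaunt and let $c\colon A\to E(T)$ be a weak equivalence with $A$ cofibrant. The edge $[uc]$ is invertible by Lemma~\ref{lemimage}, so $[uc]=[s_0x]$ for some $x\colon A\to X_0$. By Lemma~\ref{lemlift} we may assume that $uc=s_0x$. Now $c$ and $\deg\circ\,x$ are two lifts of $x$ along $s_0^*E(T)\to X_0$, which is a weak equivalence by Lemma~\ref{lemunit}. Hence $[c]=[\deg][x]$. As $[c]$ is an isomorphism, $[\deg]$ has a right inverse. It also has the left inverse $[d_1u]$, so $\deg$ is a weak equivalence.

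The last claim follows by taking $T$ as in Lemma~\ref{lemequiv}.
\end{proof}

\section{Completeness of Segal objects}\label{seccompl}

In this section we show that the same condition characterizes completeness. Recall that the cofibrations of $(\sS,\QCat)$ are the monomorphisms and its fibrant objects are the quasi-categories. Its fibrations are called \emph{quasi-fibrations}. The invertible edges of a quasi-category are its equivalences in the usual sense. We use the following facts.

\begin{itemize}
\item[(Q1)] Let $\mathcal{A}$ be a saturated class of monomorphisms of simplicial sets such that, for composable monomorphisms $k$ and $l$, if $k$ and $lk$ lie in $\mathcal{A}$ then so does $l$. If $\mathcal{A}$ contains the spine inclusion into $\Delta^n$ for all $n\geq 2$, then it contains the inner horn inclusions \cite[Lemma 3.5]{jt}.
\item[(Q2)] An adjunction between model categories is a Quillen pair if the left adjoint preserves cofibrations and the right adjoint sends fibrations between fibrant objects to fibrations \cite[Proposition 7.15]{jt}.
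\item[(Q3)] A map $p\colon\mathcal{C}\to\mathcal{D}$ of quasi-categories is a quasi-fibration if and only if it is an inner fibration and, for every vertex $x$ of $\mathcal{C}$, every invertible edge with source $px$ lifts to an invertible edge with source $x$ (Joyal; see \cite[Corollary 2.4.6.5]{lurie}).
\end{itemize}

Fact (Q3) has the familiar consequence that an invertible edge $f$ of a quasi-category $\mathcal{C}$ extends along $\Delta^1\subseteq J$. Indeed, factor its source $\Delta^0\to\mathcal{C}$ into an acyclic cofibration and a quasi-fibration $Z\fib\mathcal{C}$. Then $f$ lifts to $Z$, and the lift extends to $J$ because $Z\to\Delta^0$ is an acyclic fibration.

For a simplicial object $Y$ in $\M$, let $-\bs Y\colon\sS\to\M^{op}$ be the colimit-preserving functor with $\Delta^n\bs Y=Y_n$. Its right adjoint is $Y/-$, so that
\[\M(A,S\bs Y)\cong\sS(S,Y/A).\]

\begin{lemma}\label{lemmid}
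If $Y$ is Reedy fibrant, then $-\bs Y$ sends monomorphisms to fibrations of $\M$. If $Y$ is moreover a Segal object, then $Y/-$ sends cofibrations of $\M$ to inner fibrations. In particular, $Y/A$ is then a quasi-category for every cofibrant $A$.
\end{lemma}
\begin{proof}
The boundary inclusions generate the monomorphisms as a saturated class, and they are sent to the matching maps of $Y$. This proves the first claim. The monomorphisms $k$ for which $k\bs Y$ is an acyclic fibration form a saturated class. It has the cancellation property of (Q1) by 2-out-of-3, and it contains the spine inclusions if $Y$ is a Segal object. It then contains the inner horn inclusions, and the second claim follows by adjunction. For the last claim, note that $Y/\emptyset=\Delta^0$.
\end{proof}

\begin{proposition}\label{propcompl}
For a Reedy fibrant Segal object $Y$, the following are equivalent.
\begin{enumerate}
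\item $Y/-\colon\M^{op}\to(\sS,\QCat)$ is a right Quillen functor.
\item $\{1\}\bs Y\colon J\bs Y\to Y_0$ is an acyclic fibration.
\item $Y$ is homotopy-gaunt.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $Y$ is Reedy fibrant, $Y_2$ is itself an object of triangles. By definition, the invertible edges of $Y/A$ are exactly the maps $A\to Y_1$ that lift along $u\colon E(Y_2)\fib Y_1$.

\emph{1 implies 2.} The map $\{1\}\colon\Delta^0\to J$ is a section of the acyclic fibration $J\to\Delta^0$, so it is an acyclic cofibration. The left Quillen functor $-\bs Y$ sends it to an acyclic fibration of $\M$.

\emph{2 implies 3.} The maps $\Delta^1\to J\to\Delta^0$ induce a factorization $Y_0\xrightarrow{c}J\bs Y\xrightarrow{v}Y_1$ of $s_0$. Here $c$ is a section of $\{1\}\bs Y$, hence a weak equivalence, and so $[v]=[s_0][c]^{-1}$. Let $A$ be cofibrant and let $f\colon A\to Y_1$ represent an invertible edge of $[A,Y]$. By Lemma~\ref{lemimage}, $f$ is invertible in the quasi-category $Y/A$, so it extends to $J$. By adjunction $f$ factors through $v$, and therefore $[f]$ is degenerate.

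\emph{3 implies 1.} Let $i\colon A\to B$ be a cofibration between cofibrant objects of $\M$. By Lemma~\ref{lemmid}, (Q2) and (Q3), it suffices to show that $Y/B\to Y/A$ lifts invertible edges with prescribed source. So let $e\colon A\to E(Y_2)$ and $x\colon B\to Y_0$ satisfy $d_1ue=xi$. The fibration $d_1u\colon E(Y_2)\fib Y_0$ is acyclic, because its section $\deg$ is a weak equivalence by Proposition~\ref{propgaunt}. Hence there is $\bar e\colon B\to E(Y_2)$ with $\bar e i=e$ and $d_1u\bar e=x$. The invertible edge $u\bar e$ has source $x$ and lifts $ue$.
\end{proof}

\section{Comparison of the two conditions}\label{seccomp}

It remains to put the two propositions together. A Reedy fibrant replacement of $X$ is any levelwise weak equivalence from $X$ to a Reedy fibrant simplicial object.

\begin{theorem}\label{thmmain}
Let $X$ be a Segal object in a model category $\M$, and let $X\to\R X$ be any Reedy fibrant replacement. The following are equivalent.
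\begin{enumerate}
\item $X$ is univalent.
\item $\R X$ is complete, that is, $\R X/-\colon\M^{op}\to(\sS,\QCat)$ is a right Quillen functor.
\item The map $\{1\}\bs\R X\colon J\bs\R X\to(\R X)_0$ is an acyclic fibration.
\item For every object $A$, every invertible edge of $[A,X]$ is degenerate.
\end{enumerate}
In particular, univalence and completeness agree for Reedy fibrant Segal objects.
\end{theorem}
\begin{proof}
First, $\R X$ is again a Segal object. The fibrancy conditions hold by the first claim of Lemma~\ref{lemmid}. The codomains of the Segal maps are iterated pullbacks of fibrant objects along fibrations, and such pullbacks preserve levelwise weak equivalences (the dual of \cite[Lemma 5.2.6]{hovey}). So the Segal maps of $\R X$ are weak equivalences by 2-out-of-3.

Now $[A,X]\cong[A,\R X]$ for every $A$, so Condition 4 says both that $X$ is homotopy-gaunt and that $\R X$ is. It is therefore equivalent to 1 by Proposition~\ref{propgaunt}, and to 2 and 3 by Proposition~\ref{propcompl}. For the last claim, take $\R X=X$.
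\end{proof}

\begin{corollary}
Whether a Segal object is univalent depends only on the isomorphism class of its $2$-truncation as a diagram in $\mathrm{Ho}(\M)$.
\end{corollary}
\begin{proof}
Condition 4 refers to nothing else.
\end{proof}

\begin{remark}
Even for spaces, it is not enough to test Condition 4 on a point. Let $S$ be a connected Kan complex that is not contractible, and consider the Segal space with $X_n=S^{n+1}$. Then $[\Delta^0,X]=\Delta^0$. But the identity of $S$ and a constant map form an invertible edge of $[S,X]$ that is not degenerate.
\end{remark}

\end{document}
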